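\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\QM}{\widetilde{\mathcal{M}}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Quasi-Modular Forms, Depth, and the Eigenfunctions of Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a short proof of Zemel's classification of the Laplace eigenfunctions among quasi-modular forms, and hence among Shimura's vector-valued modular forms. The argument for the classical Laplacian treats all weights at once and uses no combinatorial identities.
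\end{abstract}

\section*{Introduction}

Quasi-modular forms go back to \cite{KZ}, where the holomorphic ones on $SL_{2}(\mathbb{Z})$ are shown to be the polynomials in the Eisenstein series $E_{2}$ with modular coefficients. Other Fuchsian groups are treated in \cite{A}, and meromorphic forms in \cite{WZ}. The paper \cite{Ze1} identifies quasi-modular forms, holomorphic or not, with the modular forms from \cite{Sh} that take values in symmetric powers.

Two $\mathfrak{sl}_{2}$-triples act on these objects. One consists of the Maa\ss\ operators (see \cite{V}), and its Laplacian $\Delta^{V}$ is the classical one. The other, from \cite{A}, is built on the holomorphic derivative and has a Laplacian $\Delta^{A}$ of order 1. Zemel \cite{Ze2} showed that the basic weight changing operators produce no further triples, and his main result determines all the eigenfunctions of both Laplacians. The hard part concerns $\Delta^{V}$ (Corollaries 2.40 and 2.42 there). It says that an eigenform of weight $k$ and eigenvalue $\lambda$ is modular, unless $\lambda=j(k-1-j)$ for an integer $j\geq0$. In that case, with $j$ minimal, it is the sum of a modular eigenform and the image of a meromorphic quasi-modular form under the $j$th power of the Maa\ss\ raising operator $\delta$.

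The only earlier proof that we know is the original one. It derives a three-term recurrence for an eigenform of depth $d$, and locates the eigenvalues by exhibiting explicit solutions. The recurrence degenerates for integers $d+1 \leq k\leq2d$, and these weights require further constructions, based on the sesqui-harmonic forms of \cite{BDR}. Finally, several binomial identities show that the solutions constructed for $\lambda=0$ are meromorphic.

We avoid all these steps by writing a quasi-modular form as a polynomial with modular coefficients in two ways. The variable $u=\frac{1}{-2iy}$ shows that $\delta$ increases every \emph{positive} depth by exactly 1. Now $\Delta^{V}=\delta L$, with $L$ the lowering operator, so $Lf$ is modular whenever $\Delta^{V}f=0$. The second variable is a meromorphic substitute $G$ for $E_{2}$, and it commutes with $L$. Hence all the coefficients of $f$ in this variable are meromorphic, except possibly the constant term. This is the theorem for $\lambda=0$. The other eigenvalues are reached by applying powers of $\delta$.

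The ingredients are known, and our contribution is this way of combining them. The expansion in $G$ is that of \cite{KZ} and \cite{WZ}, and $G$ is obtained as a logarithmic derivative as in \cite{A}. The coefficients in the variable $u$ are the modular components from \cite{Ze1}. The action of $\delta$ on them is computed in \cite{Ze2}, whose Lemma 2.32 uses the increase in depth for constructing eigenforms. Moving between eigenspaces by raising and lowering is classical (see \cite{M}, and compare Laplace's cascade method as described in \cite{T}), and it is also the last step of the proof in \cite{Ze2}. For completeness we include the two easier classifications, of the triples and of the eigenfunctions of $\Delta^{A}$, where our proofs are condensed versions of Zemel's. No result of \cite{Ze1} or \cite{Ze2} is assumed.

\smallskip

There are two sections. Section \ref{Ops} sets up the two expansions, the operators, and the triples. Section \ref{Eigen} finds the eigenspaces, and then recovers the explicit eigenforms of \cite{Ze2}. The whole proof of the main result, Theorem \ref{main}, consists of Subsection \ref{Poly}, Lemma \ref{ladder}, and Subsection \ref{Classical}.

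\section{Quasi-Modular Forms and Weight Changing Operators \label{Ops}}

This section presents quasi-modular forms as polynomials and evaluates the operators in these terms.

\subsection{Quasi-Modular Forms as Polynomials \label{Poly}}

Let $\Gamma \leq SL_{2}(\mathbb{R})$ be a discrete subgroup of finite covolume, acting on the upper half-plane $\mathcal{H}$ with variable $\tau=x+iy$. If $\gamma$ has lower row $(c,d)$, set
\[J_{\gamma}(\tau)=c\tau+d\qquad\text{and}\qquad X_{\gamma}(\tau)=\frac{c}{c\tau+d}=\frac{1}{\tau-\gamma^{-1}\infty}.\]
Fix a weight $k\in\mathbb{C}$ and a finite-dimensional representation or multiplier system $\rho$ of that weight. We only need $f|_{k}\gamma=J_{\gamma}^{-k}\rho(\gamma)^{-1}(f\circ\gamma)$ to be a right action, so that covers of $\Gamma$ are allowed as well. The same $\rho$ serves all the weights in $k+2\mathbb{Z}$, and we omit it from the notation. We write $\partial=\frac{\partial}{\partial\tau}$, $\mathbb{N}=\{0,1,2,\ldots\}$, and $(a)_{n}=a(a+1)\cdots(a+n-1)$.

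All our functions are real-analytic outside a discrete subset of $\mathcal{H}$. Near a point $\sigma$ of that subset, the function and each of its partial derivatives is bounded by some power of $\frac{1}{|\tau-\sigma|}$. This is the class called $sing$ in \cite{Ze2} (the bounds on derivatives are implicit there, since differential operators act on the class). Such a function is meromorphic precisely when $\frac{\partial}{\partial\overline{\tau}}$ annihilates it. One may also require at most exponential growth at the cusps, again with derivatives, and count this as a part of meromorphicity. The arguments are the same under both conventions.

\begin{defn}
A function $f$ is \emph{quasi-modular} of weight $k$ if there are functions $f_{0},\ldots,f_{d}$ with
\begin{equation}
f|_{k}\gamma=\sum_{r=0}^{d}f_{r}X_{\gamma}^{r}\qquad\text{for all }\gamma\in\Gamma. \label{QMdef}
\end{equation}
If $f_{d}\neq0$, then $d$ is the \emph{depth} of $f$ and $f_{d}$ is its \emph{leading coefficient}. We denote the space of these forms by $\QM_{k}$, and the subspace of \emph{modular} forms, for which $f|_{k}\gamma=f$, by $\M_{k}$. Their meromorphic elements form the spaces $\QM_{k}^{mer}$ and $\M_{k}^{mer}$.
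\end{defn}

The orbit $\Gamma\infty$ is infinite, so $X_{\gamma}(\tau)$ takes infinitely many values for each $\tau$. We may therefore compare coefficients in identities like Equation \eqref{QMdef}. In particular $f$ determines the functions $f_{r}$.

Put $u=\frac{1}{-2iy}=\frac{1}{\overline{\tau}-\tau}$. Apart from $\partial$ and multiplication by $u$, our operators are
\[\delta_{l}=\partial-lu,\qquad L=4y^{2}\frac{\partial}{\partial\overline{\tau}},\qquad\text{and}\qquad D:f \mapsto f_{1}.\]
The symbol $\delta$ without an index stands for $\delta_{l}$ on forms of weight $l$. Direct calculation gives $\partial u=u^{2}$, $Lu=1$, and $u|_{2}\gamma=u+X_{\gamma}$. For $F\in\M_{k}$ the chain rule gives $(\partial F)|_{k+2}\gamma=\partial F+kFX_{\gamma}$, and with it the classical facts that $\delta F\in\M_{k+2}$ and $LF\in\M_{k-2}$.

Choose a non-constant meromorphic function $t$ on the compactification of $\Gamma\backslash\mathcal{H}$, and set $G=\frac{t''}{2t'}$. As $t'$ is modular of weight 2, the formula for $\partial F$ shows that the meromorphic function $G$ satisfies $G|_{2}\gamma=G+X_{\gamma}$, just like $u$.

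\begin{lem}
Let $Z$ be $u$ or $G$. The elements of $\QM_{k}$ are the finite sums $f=\sum_{s}\varphi_{s}Z^{s}$ with $\varphi_{s}\in\M_{k-2s}$, and this presentation is unique. The depth and the leading coefficient of $f$ are the degree and the leading coefficient of this polynomial, and $Df=\sum_{s}s\varphi_{s}Z^{s-1}$. \label{poly}
\end{lem}

\begin{proof}
Such a sum satisfies $f|_{k}\gamma=\sum_{s}\varphi_{s}(Z+X_{\gamma})^{s}$. This proves everything except that every $f\in\QM_{k}$ has such a presentation. Let $f$ have depth $d$, and take $\beta,\gamma\in\Gamma$. Since $X_{\gamma\beta}=X_{\gamma}|_{2}\beta+X_{\beta}$, the equality $f|_{k}\gamma\beta=(f|_{k}\gamma)|_{k}\beta$ reads
\[\sum_{r=0}^{d}f_{r}\cdot(X_{\gamma}|_{2}\beta+X_{\beta})^{r}=\sum_{r=0}^{d}(f_{r}|_{k-2r}\beta)\cdot(X_{\gamma}|_{2}\beta)^{r}.\]
Letting $\gamma$ vary and comparing the coefficients of $(X_{\gamma}|_{2}\beta)^{d}$, we get $f_{d}\in\M_{k-2d}$. Then $f-f_{d}Z^{d}$ vanishes or has smaller depth, and we conclude by induction.
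\end{proof}

When $Z=u$ we write $f=\sum_{s}F_{s}u^{s}$, and call the $F_{s}$ the \emph{components} of $f$.

\begin{prop}
For $F\in\M_{k-2s}$ we have
\begin{align}
\delta(Fu^{s})&=(\delta F)u^{s}-sFu^{s+1}, \label{deltau} \\
\partial(Fu^{s})&=(\delta F)u^{s}+(k-s)Fu^{s+1}, \label{partialu} \\
L(FG^{s})&=(LF)G^{s}. \label{LG}
\end{align}
Hence $\delta$, $\partial$, and $u$ map $\QM_{k}$ to $\QM_{k+2}$, while $L$ and $D$ map it to $\QM_{k-2}$. As operators on $\QM_{k}$ they satisfy
\begin{equation}
[L,\partial]=2uL,\qquad[L,u]=1,\qquad[D,\partial]=k,\qquad[D,u]=1. \label{comm}
\end{equation}
In particular, both $(R,S)=(\delta,L)$ and $(R,S)=(\partial,-D)$ satisfy
\begin{equation}
RS-SR=k\qquad\text{on }\QM_{k}. \label{triple}
\end{equation}
\end{prop}

\begin{proof}
Equations \eqref{deltau} and \eqref{partialu} follow from $\partial u=u^{2}$ and $\partial F=\delta F+(k-2s)uF$, and Equation \eqref{LG} from $LG=0$. The first commutator comes from $\partial(y^{2})=-2uy^{2}$, and the second and fourth from $Lu=Du=1$. By Equation \eqref{partialu}, the third one multiplies $Fu^{s}$ by $(s+1)(k-s)-s(k-1-s)=k$. This is Equation \eqref{triple} for $(\partial,-D)$. For $(\delta,L)$ we have $L(\partial-ku)=\big(\partial-(k-2)u\big)L-k$.
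\end{proof}

Iterating Equations \eqref{deltau} and \eqref{partialu} and keeping the highest power of $u$ gives the following consequence, whose first part is the key to Theorem \ref{main}.

\begin{cor}
Let $f\in\QM_{k}$ have depth $d$ and leading coefficient $\varphi$.
\begin{enumerate}[$(i)$]
\item If $d\geq1$, then $\delta^{n}f$ is non-zero and has depth exactly $d+n$. Its leading coefficient is $(-1)^{n}(d)_{n}\varphi$.
\item The form $\partial^{n}f$ has depth at most $d+n$, and its component with index $d+n$ is $(k-d)_{n}\varphi$.
\end{enumerate} \label{depth}
\end{cor}

\subsection{Vector-Valued Modular Forms \label{VV}}

We recall the dictionary of \cite{Ze1} and \cite{Ze2}, with its short verification. Let $V_{m}$ be the $m$th symmetric power of $\mathbb{C}^{2}$. The vectors $v=\binom{\tau}{1}$ and $w=u\binom{\overline{\tau}}{1}=uv+\binom{1}{0}$ form a basis of $V_{1}$ at each point. They are modular with representation $V_{1}$, of weights $-1$ and $1$ respectively. Thus $\sum_{s}F_{s}v^{m-s}w^{s}$ is modular of weight $k-m$ and representation $V_{m}\otimes\rho$ if and only if $F_{s}\in\M_{k-2s}$ for every $s$. By Lemma \ref{poly}, the map
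\[\sum_{s=0}^{m}F_{s}u^{s}\longmapsto\sum_{s=0}^{m}F_{s}v^{m-s}w^{s}\]
identifies the elements of $\QM_{k}$ of depth at most $m$ with $\M_{k-m}(V_{m}\otimes\rho)$. Passing from $m$ to $m+1$ multiplies the image by $v$, so that $\QM_{k}$ is identified with the direct limit $\M_{k-\infty}(V_{\infty}\otimes\rho)$ of these spaces.

Under this identification $u$ becomes multiplication by $\frac{w}{v}$, and $D$ becomes $v\frac{\partial}{\partial w}$. Moreover, we have $Lv=0$, $Lw=v$, $\delta_{-1}v=w$, and $\delta_{1}w=0$. Comparing with $Lu=1$ and Equation \eqref{deltau}, we see that the displayed map commutes with $L$ and with $\delta_{k-m}$. In particular it preserves meromorphicity, and it takes $\delta$ to the operator $\tilde{\delta}_{k}=\delta_{k-m}-m\frac{w}{v}$ of \cite{Ze2}. All the statements below therefore hold for $\M_{k-\infty}(V_{\infty}\otimes\rho)$ too, and we formulate them only for $\QM_{k}$.

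\subsection{The Two $\mathfrak{sl}_{2}$-Triples}

A weight raising operator $R$ and a weight lowering operator $S$ form an $\mathfrak{sl}_{2}$-triple with multiplication by the weight exactly when they satisfy Equation \eqref{triple} in all weights. The next result, Theorem 1.22 of \cite{Ze2}, explains why two Laplacians are considered. It is not used later.

\begin{thm}
Let $k$ run over a coset of $2\mathbb{Z}$ on which the spaces $\QM_{k}$ do not all vanish. Assume that the linear combinations $R_{k}$ of $\partial$ and $u$, and $S_{k}$ of $L$ and $D$, satisfy $R_{k-2}S_{k}-S_{k+2}R_{k}=k$ on $\QM_{k}$ for every $k$. Then there are constants $\mu_{k}\neq0$ such that $(\mu_{k}R_{k},\mu_{k}^{-1}S_{k+2})$ is either $(\delta_{k},L)$ for all $k$, or $(\partial,-D)$ for all $k$.
\end{thm}

\begin{proof}
Multiplying a non-zero leading coefficient by a power of $t'$ gives a form $0\neq\varphi\in\M_{k}$ for each $k$. Take a point $\tau_{0}$ where $\varphi$ and $t'$ are regular and non-zero, and subtract a constant from $t$ so that $t(\tau_{0})=0$. Applying $\partial L$, $uL$, $1$, $\partial D$, and $uD$ to $t\overline{t}\varphi$, $\overline{t}\varphi$, $\varphi$, $ut\varphi/t'$, and $u\varphi/t'$, and evaluating at $\tau_{0}$, gives a triangular array with non-zero diagonal. These five operators are thus linearly independent on $\QM_{k}$.

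Write $R_{k} \otimes S_{k+2}=a_{k}\,\partial \otimes L+b_{k}\,\partial \otimes D+c_{k}\,u \otimes L+e_{k}\,u \otimes D$, so that $a_{k}e_{k}=b_{k}c_{k}$. By Equation \eqref{comm} and the independence, our assumption says that $a_{k}=a$, $b_{k}=b$, and $e_{k}=e$ do not depend on $k$, and that
\[c_{k-2}=c_{k}+2a\qquad\text{and}\qquad kb+c_{k}+e=-k.\]
Hence $a=b+1$ and $c_{k}=-ka-e$, and $ae=bc_{k}$ becomes $kab+(a+b)e=0$ for all $k$. It follows that $(a,b)$ is $(1,0)$ or $(0,-1)$, and that $e=0$. The tensor is then $\delta_{k} \otimes L$ or $\partial\otimes(-D)$ respectively.
\end{proof}

\section{The Eigenspaces of the Laplacians \label{Eigen}}

In this section we relate eigenspaces of different weights, and then treat the two Laplacians in turn.

\subsection{Changing the Weight, and the Simple Laplacian}

We follow the sign convention of \cite{Ze2} for eigenvalues.

\begin{defn}
Set $\Delta^{V}=\delta L$ and $\Delta^{A}=-\partial D$. For $\lambda\in\mathbb{C}$, let $\E_{k}^{V}(\lambda)$ and $\E_{k}^{A}(\lambda)$ be the kernels of $\Delta^{V}+\lambda$ and of $\Delta^{A}+\lambda$ on $\QM_{k}$. The space of classical modular eigenforms is $\M_{k,\lambda}=\E_{k}^{V}(\lambda)\cap\M_{k}$. Given $k$ and $\lambda$ we write
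\[\lambda_{s}=\lambda-s(k-1-s),\]
and call $j\in\mathbb{N}$ a \emph{root} if $\lambda_{j}=0$.
\end{defn}

\begin{lem}
Let $(R,S,\E)$ be $(\delta,L,\E^{V})$ or $(\partial,-D,\E^{A})$. If no root is smaller than $n$, then $R^{n}:\E_{k-2n}(\lambda_{n})\to\E_{k}(\lambda)$ is an isomorphism, whose inverse is a multiple of $S^{n}$. \label{ladder}
\end{lem}

\begin{proof}
The space $\E_{k}(\lambda)$ is the kernel of $RS+\lambda$ on $\QM_{k}$. By Equation \eqref{triple}, the space $\E_{k-2}(\lambda-k+2)$ is the kernel of $SR+\lambda$ on $\QM_{k-2}$. The operators $S$ and $R$ map these kernels into one another, and both compositions are $-\lambda=-\lambda_{0}$. This is the case $n=1$. Since $\lambda_{s+1}=\lambda_{s}-(k-2s)+2$, we can iterate it.
\end{proof}

A function is \emph{nearly meromorphic} of degree at most $m$ if it is a polynomial of degree at most $m$ in $u$ with meromorphic coefficients. Since $L$ differentiates such polynomials and its kernel consists of the meromorphic functions, induction on $m$ shows that this is equivalent to being annihilated by $L^{m+1}$. We can now prove Corollary 2.12 of \cite{Ze2}, in its quasi-modular form.

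\begin{thm}
\begin{enumerate}[$(i)$]
\item If there is no root, then $\E_{k}^{A}(\lambda)=0$.
\item If $j$ is the only root, then $\E_{k}^{A}(\lambda)=\partial^{j}\M_{k-2j}$.
\item If there are two roots $j<j'$, set $m=j'-j-1$. Then $\E_{k}^{A}(\lambda)$ is the direct sum of $\partial^{j}\M_{k-2j}$ and the space of forms
\[\sum_{s=j+1}^{j'}(-1)^{j'-s}\binom{j'}{s}\frac{(s-j-1)!}{m!}\,\delta^{j'-s}(y^{m}\overline{h})\,u^{s},\]
where $h$ runs over the nearly meromorphic modular forms of weight $m$, representation $\overline{\rho}$, and degree at most $m$.
\end{enumerate}
\end{thm}

\begin{proof}
By Equation \eqref{partialu}, a form $f=\sum_{s}F_{s}u^{s}$ satisfies $\partial Df=\lambda f$ if and only if
\begin{equation}
(s+1)\delta F_{s+1}=\lambda_{s}F_{s}\qquad\text{for all }s\in\mathbb{N}. \label{recA}
\end{equation}
The depth of a non-zero solution is therefore a root, which proves part $(i)$.

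Let $j$ be the smallest root. For $\varphi\in\M_{k-2j}$ the form $\partial^{j}\varphi$ is a solution by Lemma \ref{ladder}. Its $j$th component is $(k-2j)_{j}\varphi$, and $j!(k-2j)_{j}=\lambda_{0}\cdots\lambda_{j-1}\neq0$. Hence the solutions with $F_{j}=0$ form a complement of $\partial^{j}\M_{k-2j}$. By Equation \eqref{recA} they have $F_{s}=0$ for all $s \leq j$, and part $(ii)$ follows.

In part $(iii)$ we have $k=j+j'+1$ and $\lambda_{s}=(s-j)(s-j')$. The form $F_{j'}$ has weight $-m$, so it equals $y^{m}\overline{h}$ with $h$ modular of weight $m$ and representation $\overline{\rho}$. The equations with $j<s<j'$ give the asserted components, and the only remaining one, with $s=j$, says that $\delta^{m+1}F_{j'}=0$. From $\delta_{l}=y^{-l}\circ\partial \circ y^{l}$ we get $\delta^{n}(y^{m}\overline{h})=4^{-n}y^{m-2n}\overline{L^{n}h}$ by induction. The condition is thus $L^{m+1}h=0$.
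\end{proof}

\subsection{Eigenfunctions of the Classical Laplacian \label{Classical}}

We start with the eigenvalue 0.

\begin{prop}
For every weight $l$ we have
\[\E_{l}^{V}(0)=\M_{l,0}\oplus\bigoplus_{n\geq1}G^{n}\M_{l-2n}^{mer}\qquad\text{and}\qquad\QM_{l}^{mer}=\bigoplus_{n\geq0}G^{n}\M_{l-2n}^{mer}.\] \label{harm}
\end{prop}

\begin{proof}
Write $f\in\QM_{l}$ as $\sum_{n}\varphi_{n}G^{n}$, so that $Lf=\sum_{n}(L\varphi_{n})G^{n}$. The uniqueness in Lemma \ref{poly} gives the second equality. If $\delta(Lf)=0$, then $Lf$ cannot have positive depth, by part $(i)$ of Corollary \ref{depth}. Hence $L\varphi_{n}=0$ for all $n\geq1$, and then $\delta L\varphi_{0}=\delta Lf=0$. This is one inclusion in the first equality, and the other one is clear.
\end{proof}

The main theorem of \cite{Ze2} follows, together with a direct sum decomposition that has the same shape in all weights.

\begin{thm}
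Let $\Gamma$, $k$, $\rho$, and $\lambda$ be arbitrary.
\begin{enumerate}[$(i)$]
\item If $\lambda \neq j(k-1-j)$ for every $j\in\mathbb{N}$, then $\E_{k}^{V}(\lambda)=\M_{k,\lambda}$.
\item Otherwise, let $j\in\mathbb{N}$ be minimal with $\lambda=j(k-1-j)$. Then
\[\E_{k}^{V}(\lambda)=\M_{k,\lambda}+\delta^{j}\QM_{k-2j}^{mer}=\M_{k,\lambda}\oplus\bigoplus_{d>j}\delta^{j}\big(G^{d-j}\M_{k-2d}^{mer}\big),\]
and the two terms of the first sum intersect in $\delta^{j}\M_{k-2j}^{mer}$. An eigenform of depth $d\geq1$ with a given leading coefficient $0\neq\varphi\in\M_{k-2d}$ exists if and only if $d>j$ and $\varphi$ is meromorphic.
\end{enumerate} \label{main}
\end{thm}

\begin{proof}
For part $(i)$, let $f\in\E_{k}^{V}(\lambda)$ have depth $d$. Lemma \ref{ladder} gives $f=\delta^{d}g$ with $g\in\QM_{k-2d}$. If $g$ had positive depth, then the depth of $f$ would exceed $d$ by Corollary \ref{depth}. Hence $g$ is modular, and so is $f$.

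In part $(ii)$, Lemma \ref{ladder} shows that $\delta^{j}:\E_{k-2j}^{V}(0)\to\E_{k}^{V}(\lambda)$ is an isomorphism. It takes $\M_{k-2j,0}$ onto $\M_{k,\lambda}$, because both $\delta$ and $L$ preserve modularity. Applying it to Proposition \ref{harm} with $l=k-2j$ gives the two decompositions and the intersection. The last assertion follows from the direct sum: by Corollary \ref{depth}, the form $\delta^{j}(G^{d-j}\varphi)$ with $d>j$ has depth $d$ and leading coefficient $(-1)^{j}(d-j)_{j}\varphi$.
\end{proof}

\subsection{Lifts and Sesqui-Harmonic Forms}

The classification is now complete. We end by deducing from it the particular eigenforms in terms of which \cite{Ze2} first describes the eigenspaces. Let $j$ be the smallest root, and take $d>j$ and $0\neq\varphi\in\M_{k-2d}^{mer}$. We say that $f\in\E_{k}^{V}(\lambda)$ \emph{lies over} $\varphi$ if it has depth $d$ and its leading coefficient is a constant multiple of $\varphi$. By Theorem \ref{main} and induction on the depth, any choice of one eigenform over each such $\varphi$ spans $\E_{k}^{V}(\lambda)$ modulo $\M_{k,\lambda}$.

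\begin{prop}
\begin{enumerate}[$(i)$]
\item Unless $k$ is an integer with $d+j+1 \leq k\leq2d$, the form $\delta^{j}\partial^{d-j}\varphi$ lies over $\varphi$. Its components are
\[F_{s}=\sum_{i+r=s}(-1)^{i}\binom{j}{i}\binom{d-j}{r}(r)_{i}\,(k-d-j-r)_{r}\cdot\delta^{d-s}\varphi.\]
\item Assume that $k=d+1+e$ for an integer $j \leq e<d$. Then the equation $L\Psi=\delta^{d-e-1}\varphi$ has a solution $\Psi\in\M_{d+1-e}$. Every solution is nearly meromorphic, and it is sesqui-harmonic, in that $\Delta^{V}\Psi=\partial^{d-e}\varphi$ is meromorphic. Every solution also yields an eigenform over $\varphi$ with components
\[F_{s}=a_{s}\delta^{d-s}\varphi+b_{s}\delta^{e-s}\Psi.\]
Here the second term is absent for $s>e$, and the constants $a_{s}$ and $b_{s}$ do not depend on $\varphi$ or $\Psi$.
\end{enumerate} \label{lifts}
\end{prop}

\begin{proof}
For $F\in\M_{l}$, induction on $n$ in Equations \eqref{deltau} and \eqref{partialu} gives
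\begin{align}
\delta^{n}(Fu^{r})&=\sum_{i=0}^{n}(-1)^{i}\binom{n}{i}(r)_{i}\,(\delta^{n-i}F)u^{r+i}, \label{deltan} \\
\partial^{n}F&=\sum_{r=0}^{n}\binom{n}{r}(l+n-r)_{r}\,(\delta^{n-r}F)u^{r}. \label{partialn}
\end{align}
These yield the components in part $(i)$. The form there is an eigenform by Theorem \ref{main}, and $F_{d}=(-1)^{j}(d-j)_{j}(k-2d)_{d-j}\varphi$ vanishes only for the excluded weights.

In part $(ii)$ set $p=d-e$, so that $\varphi$ has weight $1-p$. The meromorphic form $\partial^{p-1}\varphi$ has weight and depth $p-1$, by Corollary \ref{depth}. Let $q_{u}$ and $q_{G}$ be its formal antiderivatives, without constant term, as a polynomial in $u$ and in $G$ respectively. Both have weight $p+1$ and depth $p$, and $Dq_{u}=Dq_{G}$, so that $q_{u}-q_{G}$ is modular. Since $q_{G}$ is meromorphic, $Lq_{u}=L(q_{u}-q_{G})$ is modular as well, and hence equals its component with index 0. As $q_{u}$ begins with $(\delta^{p-1}\varphi)u$ and $Lu=1$, this component is $\delta^{p-1}\varphi$. Thus $q_{u}-q_{G}$ is a solution.

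For any solution $\Psi$ the difference $q_{u}-\Psi$ is meromorphic. Hence $\Psi$ is nearly meromorphic, like $q_{u}$. We also have $\Delta^{V}\Psi=\delta^{p}\varphi=\partial^{p}\varphi$, by the case $l=1-n$ of Equation \eqref{partialn} (Bol's identity). Finally,
\[f=\delta^{j}\partial^{e-j}(q_{u}-\Psi)\]
is an eigenform by Theorem \ref{main}. It lies over $\varphi$ by Corollary \ref{depth}, since the weight of $q_{u}-\Psi$ exceeds its depth by 1. Equations \eqref{deltau}, \eqref{partialu}, and \eqref{partialn} show that its components have the asserted shape.
\end{proof}

Up to normalization, the forms in part $(i)$ are the \emph{lifts} of \cite{Ze2} (compare Remark 2.43 there). Part $(ii)$ gives eigenforms of the type built in Proposition 2.29 of that paper when $e=j$, and in Theorem 2.33 when $e>j$. For meromorphic forms on $SL_{2}(\mathbb{Z})$, the same division of the depths occurs in Theorem 1.1 of \cite{WZ}.

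\begin{rmk}
Subtracting $\psi\in\M_{k-2e}^{mer}$ from $\Psi$ adds $\delta^{j}\partial^{e-j}\psi$ to $f$. The space of all the functions $\Psi$ therefore accounts for the two depths $d$ and $e=k-1-d$ together. When $e=j$, allowing every solution of $\Delta^{V}\Psi=\partial^{d-e}\varphi$ adds the space $\delta^{j}\M_{k-2j,0}=\M_{k,\lambda}$. Grouping the depths in this way turns the direct sum from Theorem \ref{main} into the one from Corollary 2.34 of \cite{Ze2}, with one amendment. If there are two roots and $k$ is odd, then the depth $\frac{k-1}{2}$ has no partner, and its lifts must be added to the list given there. For example, when $k=3$ and $\lambda=0$ these are the forms in $\partial\M_{1}^{mer}$. The statements of Corollaries 2.40 and 2.42 of that paper are not affected.
\end{rmk}

\begin{thebibliography}{BDR}

\bibitem[A]{A} Ouled Azaiez, N., \textsc{The Ring of Quasimodular Forms for a Cocompact Group}, J. Number Theory, vol 128 issue 7, 1966--1988 (2008).
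\bibitem[BDR]{BDR} Bringmann, K., Diamantis, N., Raum, M., \textsc{Mock Period Functions, Sesquiharmonic Maass Forms, and Non-Critical Values of $L$-Functions}, Adv. Math., vol 233, 115--134 (2013).
\bibitem[KZ]{KZ} Kaneko, M., Zagier, D., \textsc{A Generalized Jacobi Theta Function and Quasimodular Forms}, in: The Moduli Space of Curves, Progr. Math. 129, Birkh\"{a}user, Boston, 165--172 (1995).
\bibitem[M]{M} Maa\ss, H., \textsc{Lectures on Modular Functions of One Complex Variable}, Tata Institute of Fundamental Research, Bombay (1964).
\bibitem[Sh]{Sh} Shimura, G., \textsc{Sur les Int\'{e}grales Attach\'{e}es aux Formes Automorphes}, J. Math. Soc. Japan, vol 11, 291--311 (1959).
\bibitem[T]{T} Tsarev, S. P., \textsc{Generalized Laplace Transformations and Integration of Hyperbolic Systems of Linear Partial Differential Equations}, arXiv:cs/0501030 (2005).
\bibitem[V]{V} Verdier, J. L., \textsc{Sur les Int\'{e}grales Attach\'{e}es aux Formes Automorphes (d'apr\`{e}s Goro Shimura)}, S\'{e}m. Bourbaki, exp. 216 (1961).
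\bibitem[WZ]{WZ} Wang, W., Zhang, H., \textsc{Meromorphic Quasi-Modular Forms and Their $L$-Functions}, J. Number Theory (2022), arXiv:2202.09542.
\bibitem[Ze1]{Ze1} Zemel, S., \textsc{On Quasi-Modular Forms, Almost Holomorphic Modular Forms, and the Vector-Valued Modular Forms of Shimura}, Ramanujan J., vol 37 issue 1, 165--180 (2015).
\bibitem[Ze2]{Ze2} Zemel, S., \textsc{Shimura's Vector-Valued Modular Forms, Weight Changing Operators, and Laplacians}, Res. Number Theory, vol 4 issue 1, article 8 (2018). Statements are quoted from the version arXiv:1606.07966.

\end{thebibliography}

\end{document}
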